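\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathptmx,hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\rl}{\mathbb{R}^{n-1}}
\newcommand{\W}{W^{s,a}_1}
\newcommand{\amax}{a_{\max}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\norm}[2]{\|\,#1\,|\,#2\|}

\newtheorem*{MainThm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Traces on general measures for $p=1$]{Traces of anisotropic Sobolev spaces on general measures\\ ---\,the borderline case $p=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
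For every anisotropy we determine which derivatives of functions in the Sobolev space $\W(\rn)$ obey the trace theorem of Maz'ya and Meyers--Ziemer, that is, are integrable against all measures with the natural growth. This holds precisely when the smoothness left after differentiation is at least the largest weight of the anisotropy. In particular it always holds for the function itself, so the capacity of $\W$ is a Hausdorff content, and we characterise the measures for which the trace is onto $L_1$. For parabolic spaces the theorem fails for every spatial derivative, and we find the Dini condition which restores it. For the heat operator, the same condition decides the size of the set of non-Lebesgue points of the gradient.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with traces of the anisotropic Sobolev spaces over $L_1$, when the usual hyperplane is replaced by an arbitrary measure. Let $n\ge2$, let $l_1,\dots,l_n$ be positive integers, and put
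\[
 s=\max_j l_j,\qquad a_j=s/l_j,\qquad |a|=a_1+\dots+a_n,\qquad \amax=\max_j a_j .
\]
The space $\W=\W(\rn)$ is given by the norm
\begin{equation}
 \norm{u}{\W}=\norm{u}{L_1}+\sum_{j=1}^n\norm{\partial_j^{l_j}u}{L_1}.
\end{equation}
The main example is $l=(2,\dots,2,1)$, $a=(1,\dots,1,2)$, which belongs to the heat operator.

For the anisotropic Besov and Lizorkin--Triebel spaces, the traces on the hyperplane $x_n=0$ were determined in all borderline cases by W.~Farkas, J.~Johnsen and W.~Sickel \cite{FJS}. The space $\W$ is not covered by these scales. Its embedding into $B^{s,a}_{1,\infty}$ is of no help on the borderline, since $B^{a_n,a}_{1,\infty}$ has no trace on that hyperplane, by the main theorem of \cite{FJS}.

To state the problem, fix a multi-index $\beta$, write $a\beta=\sum a_j\beta_j$ and let
\begin{equation}
 \kappa=s-a\beta,\qquad d=|a|-\kappa .
\end{equation}
Thus $\kappa$ is the smoothness left to $D^\beta u$. We assume $0<\kappa\le|a|$ throughout; for $\kappa>|a|$ the derivative is continuous. With the anisotropic balls $B(x,r)=\{\,y\mid |y_j-x_j|\le r^{a_j}\text{ for all }j\,\}$ we define, for a positive Radon measure $\mu$,
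\begin{equation}
 M_\kappa\mu(x)=\sup_{0<r\le1}r^{-d}\mu(B(x,r)),\qquad \|\mu\|_d=\sup_x M_\kappa\mu(x).
\end{equation}
The growth condition $\|\mu\|_d<\infty$ is necessary for the trace inequality
\begin{equation}\label{trace}
 \int|D^\beta u|\,d\mu\le C\,\norm{u}{\W},\qquad u\in C_0^\infty(\rn).
\end{equation}
For the isotropic Sobolev space, normed by all derivatives of order at most $s$, it is also sufficient. This is the classical theorem of V.~G.~Maz'ya \cite[1.4]{Ma} and of N.~G.~Meyers and W.~P.~Ziemer \cite{MZ}, on which the fine theory of these spaces rests. Its proof uses the coarea formula, which is not available here.

The anisotropic version turns out to be true in some cases and false in others.

\begin{MainThm}
For given $l$ and $\beta$ the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] for every measure $\mu$ with $\|\mu\|_d<\infty$ there is a $C$ for which \eqref{trace} holds;
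\item[\textup{(b)}] there is a $c$ such that, for all measures $\mu$ and all $u\in C_0^\infty(\rn)$,
\begin{equation}\label{weighted}
 \int|D^\beta u|\,d\mu\le c\int\Bigl(|u|+\sum_{j=1}^n|\partial_j^{l_j}u|\Bigr)M_\kappa\mu\,dx;
\end{equation}
\item[\textup{(c)}] $\kappa\ge\amax$, that is, $\displaystyle\sum_j\frac{\beta_j}{l_j}+\frac1{\min_j l_j}\le1$.
\end{itemize}
\end{MainThm}

The hyperplane $x_j=0$ has anisotropic dimension $|a|-a_j$, so (c) says that $d$ does not exceed the dimension of any coordinate hyperplane. The condition is automatic in the isotropic case. It is also automatic for $\beta=0$. Hence the trace measures of $\W$ itself are characterised for every anisotropy.

For the heat operator, (c) holds for $u$ but not for its spatial gradient, where $\kappa=1$ and $d=n$. Although $\partial_1u$ has a trace on the lateral hyperplane $x_1=0$, there are measures with the same growth on which it has none. We find the exact loss: the growth $\mu(B(x,r))\le r^nh(r)$ guarantees a trace of the gradient if, and only if,
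\begin{equation}\label{dini2}
 \int_0^1h(r)^2\,\frac{dr}r<\infty .
\end{equation}
A corresponding result is proved for parabolic spaces of any order.

Section~\ref{gen-sect} contains the results for $\kappa\ge\amax$, and Section~\ref{rem-sect} those for $\kappa<\amax$. Earlier work is discussed next to the statements. The positive results all come from two estimates along coordinate lines, which are proved in Section~\ref{lines-sect}. The other proofs, including two counterexamples, are in Section~\ref{proof-sect}. Notation and a few standard facts are gathered in the appendix.

\begin{rem}
For $\kappa<\amax$ we do not describe the individual measures satisfying \eqref{trace}. The optimal growth condition is found under an assumption on $\beta$ which all parabolic spaces fulfil; see Theorem~\ref{dini-thm}. Without that assumption the optimal condition is left open.
\end{rem}

\section{Generic properties of the trace}\label{gen-sect}

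\subsection{Trace measures}

\begin{defi}
A measure $\mu$ is a \emph{trace measure for $D^\beta$} if \eqref{trace} holds for some $C$. For $\beta=0$ the resulting bounded operator $\W\to L_1(\mu)$ is denoted by $\gamma_\mu$.
\end{defi}

By cutting off and using Fatou's lemma, \eqref{trace} extends to Schwartz functions. If $\mu$ is absolutely continuous, it extends to all of $\W$, by density and Fatou's lemma.

Let $\psi\in C_0^\infty$ equal $y^\beta/\beta!$ near $B(0,1)$. For $r\le1$ the function
\begin{equation}\label{bump}
 u(y)=r^{a\beta}\psi(r^{-a}(y-x))\quad\text{satisfies}\quad \norm u\W\le cr^d,\quad D^\beta u=1\text{ on }B(x,r).
\end{equation}
So \eqref{trace} implies $\|\mu\|_d\le cC$. The positive half of the main theorem is the converse.

\begin{thm}\label{pos-thm}
If $\kappa\ge\amax$, then \eqref{weighted} holds. Consequently $\mu$ is a trace measure for $D^\beta$ if, and only if, $\|\mu\|_d<\infty$, and the best constant in \eqref{trace} is equivalent to $\|\mu\|_d$.
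\end{thm}

For $\beta=0$ the Hahn--Banach theorem gives a dual form: a positive measure can be written as $f_0+\sum\partial_j^{l_j}f_j$ with $f_0,\dots,f_n\in L_\infty$ precisely when $\|\mu\|_{|a|-s}<\infty$.

\begin{rem}
For the gradient, $l=(1,\dots,1)$, a weighted inequality of the type \eqref{weighted} is known; see S.~Bortz, K.~Moen, A.~Olivo, C.~P\'erez and E.~Rela \cite{BMOPR} and the references there. F.~Gmeineder, B.~Rai\c t\u a and J.~Van Schaftingen \cite{GRV} treat isotropic systems with $L_1$ data. They obtain traces in $L_q(\mu)$ for $q>1$ and traces in $L_1$ on hyperplanes, and they note that for general measures the endpoint $q=1$ was known only for the full derivative. By D.~Ornstein's theorem \cite{Or}, the pure derivatives do not control the mixed ones in $L_1$. So Theorem~\ref{pos-thm} does not reduce to the classical result even for $l=(2,2)$. A martingale model of such endpoint inequalities was studied by D.~Stolyarov \cite{St1}.

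In the anisotropic setting, the closest results known to us are the sharp embeddings into spaces with integral exponent $q>1$. For $\W$ these are due to V.~I.~Kolyada \cite{Ko}, and they were recently extended to general constraints by D.~Stolyarov \cite{St2}.
\end{rem}

\subsection{The range of the trace}

E.~Gagliardo \cite{Ga} proved that the trace of $W^1_1$ on a hyperplane is all of $L_1$. The measures with this property can now be identified. Let
\[
 \Theta(x)=\limsup_{r\to0}r^{-d}\mu(B(x,r)).
\]

\begin{thm}\label{onto-thm}
Let $\beta=0$ and $\|\mu\|_d<\infty$. Then $\gamma_\mu$ maps $\W$ {\bf onto} $L_1(\mu)$ if, and only if, there is a $\vartheta>0$ such that $\Theta>\vartheta$ holds $\mu$-almost everywhere.
\end{thm}

\subsection{Capacity and Lebesgue points}

Hausdorff measures $\ch^d$, contents $\ch^d_1$ and Lebesgue points always refer to the balls $B(x,r)$.

\begin{thm}\label{fine-thm}
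\begin{itemize}
\item[\textup{(i)}] If $\kappa\ge\amax$ and $u\in\W$, then $\ch^d$-almost every point is a Lebesgue point of $D^\beta u$.
\item[\textup{(ii)}] If $s\le|a|$, then for all compact sets $K\subset\rn$,
\[
 \inf\bigl\{\,\norm u\W\bigm| u\in C_0^\infty,\ u\ge1\text{ on }K\,\bigr\}\sim\ch^{|a|-s}_1(K).
\]
\end{itemize}
\end{thm}

\begin{rem}
For the isotropic prototypes see H.~Federer and W.~P.~Ziemer \cite{FZ} and D.~R.~Adams \cite{Ad}.
\end{rem}

\section{The remaining cases}\label{rem-sect}

A function $h\colon\,]0,1]\to\,]0,1]$ is called a \emph{gauge} if $h(r)$ is non-decreasing and $r^{-\kappa}h(r)$ is non-increasing. We consider the growth condition
\begin{equation}\label{growth}
 \mu(B(x,r))\le\varphi(r):=r^dh(r)\qquad\text{for }x\in\rn,\ 0<r\le1 .
\end{equation}
Note that $\varphi(r)$ is non-decreasing and $r^{-|a|}\varphi(r)$ is non-increasing.

\subsection{The optimal growth condition}

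If $\kappa<\amax$, we number the coordinates so that $a_n>\kappa$, and write $a=(a',a_n)$, $\beta=(\beta',\beta_n)$. Then $\beta'\ne0$, for otherwise $\kappa=a_n(l_n-\beta_n)\ge a_n$. Hence $\tau:=a'\beta'/s$ lies in $]0,1[$.

\begin{thm}\label{neg-thm}
Let $a_n>\kappa$, and let $h$ be a gauge with $\int_0^1h(r)^{1/(1-\tau)}\,dr/r=\infty$. Then there is an absolutely continuous measure which satisfies \eqref{growth} but is not a trace measure for $D^\beta$.
\end{thm}

The case $h\equiv1$ gives (a)$\implies$(c) in the main theorem. Since (b)$\implies$(a) is obvious, that theorem follows from Theorems~\ref{pos-thm} and~\ref{neg-thm}.

\begin{thm}\label{dini-thm}
Let $\kappa<\amax$, and suppose that $\beta_j=0$ whenever $a_j>\kappa$. Let $h$ be a gauge. Then all measures satisfying \eqref{growth} are trace measures for $D^\beta$ if, and only if,
\begin{equation}\label{dini}
 \int_0^1h(r)^{s/\kappa}\,\frac{dr}r<\infty .
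\end{equation}
In this case the constant in \eqref{trace} is independent of $\mu$, and for every $u\in\W$ the set of non-Lebesgue points of $D^\beta u$ has $\ch^\varphi$-measure zero.
\end{thm}

For the parabolic spaces, $l=(m,\dots,m,1)$, the theorem covers every spatial derivative with $0<|\beta|<m$, and the exponent is $m/(m-|\beta|)$. For comparison, the usual estimate of $D^\beta u$ by a potential requires \eqref{dini} with exponent $1$.

\subsection{Consequences for the heat operator}

In the main example the failure goes beyond \eqref{trace}: the gradient need not even have pointwise values.

\begin{thm}\label{heat-thm}
Let $l=(2,\dots,2,1)$ and $D^\beta=\partial_1$, let $h$ be a gauge and $\varphi(r)=r^nh(r)$. The following are equivalent:
\begin{itemize}
\item[\textup{(i)}] every measure satisfying \eqref{growth} is a trace measure for $\partial_1$;
\item[\textup{(ii)}] for every $u\in\W$, $\ch^\varphi$-almost every point is a Lebesgue point of $\partial_1u$;
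\item[\textup{(iii)}] $h$ satisfies \eqref{dini2}.
\end{itemize}
\end{thm}

Take $h(r)=(\log(e/r))^{-1/2}$. It follows that the set of non-Lebesgue points of the gradient need not even be $\sigma$-finite for $\ch^n$, whereas the analogy with \cite{FZ} would make it a null set.

\section{Two estimates along coordinate lines}\label{lines-sect}

The usual way to estimate $D^\beta u(x)$ is to sum Poincar\'e inequalities over boxes shrinking to $x$. This counts the mass of $\partial_j^{l_j}u$ once on every scale, and so fails in the borderline case. We show first that in each box one may discard a small proportion of the lines, and also \emph{one arbitrary short interval on each remaining line}. We then use this freedom to make the total count bounded.

In this section $u\in C_0^\infty(\rn)$. When a direction $j$ is singled out, $x'$ denotes the coordinates other than $x_j$. By $\cp$ we denote the polynomials which have degree less than $l_j$ in $x_j$ for each $j$. Put
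\[
 b=4^{l_1\cdots l_n},\qquad A=b^{2\amax}.
\]
Each $b^{a_j}$ is a positive integer power of $4$.

\subsection{Passage to a larger box}

Let $U=[0,1[^n$ and $\eta>0$. We say that $u$ has \emph{defect at most $\omega$} on $U$ if the following holds for each $j$. For all $x'\in[0,1[^{n-1}$ outside a set of measure at most $\eta$, there is an interval $J$ of length at most $\eta$, depending on $x'$, such that
\begin{equation}\label{defect}
 \int_{[0,1[\,\setminus J}|\partial_j^{l_j}u|\,dx_j\le\omega .
\end{equation}

\begin{lem}\label{step-lem}
There are constants $\eta\in\,]0,1[$, $N\in\mathbb N$, $c_0$ and $c$, depending only on $l$, with the following property. Let $u$ have defect at most $\omega$ on $U$, and divide $U$ into $N^n$ congruent cubes. Call $(R,P)$ a \emph{good pair} if $R$ is one of these cubes, $P\in\cp$, and $|u-P|\le c_0\omega$ on at least half of $R$. Then:
\begin{itemize}
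\item[\textup{(i)}] a good pair exists;
\item[\textup{(ii)}] if $P^*\in\cp$, and $|u-P^*|\le\lambda$ on at least half of a box $R^*\subset[\frac14,\frac34]^n$ with all sides at least $1/(AN)$, then there is a good pair $(R,P)$ with $\sup_U|P-P^*|\le c(\lambda+\omega)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\sigma_j=\frac12 16^{-j}$ and $\sigma=\sigma_n$.

Step 1. Let $R$ be one of the cubes. The intersection of $R$ with a line in direction $j$ is called a bad segment if the integral of $|\partial_j^{l_j}u|$ over it exceeds $\omega$. Let $\varepsilon_R$ be the sum over $j$ of the proportions of bad segments. We claim that there are $P_R\in\cp$ and $E_R\subset R$ with
\begin{equation}\label{local}
 |u-P_R|\le c_0\omega\ \text{ on }R\setminus E_R,\qquad |E_R|\le c_0\varepsilon_R|R|,
\end{equation}
where $c_0$ is independent of $N$ and $\eta$.

Divide the $j$th side of $R$ into $2l_j$ equal intervals, and choose a uniformly distributed node in every second one, all choices being independent. Let $\Pi_j$ be Lagrange interpolation in $x_j$ at these $l_j$ nodes. The nodes are separated, so the fundamental polynomials are bounded on the side in terms of $l_j$. On a segment in direction $j$ which is not bad, $u$ is within $\omega$ of a Taylor polynomial of degree less than $l_j$. Hence $|u-\Pi_ju|\le c\omega$ there. Now
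\[
 u-\Pi_1\cdots\Pi_nu=\sum_{j=1}^n\Pi_1\cdots\Pi_{j-1}(u-\Pi_ju).
\]
At $x\in R$ the $j$th term is a combination, with bounded coefficients, of values of $u-\Pi_ju$. They are taken at the points obtained from $x$ by replacing the first $j-1$ coordinates by nodes. If $x$ is uniformly distributed in $R$, then such a point lies on a bad segment in direction $j$ with probability at most $(2s)^{n-1}\varepsilon_R$. By Fubini's theorem, \eqref{local} holds with $P_R=\Pi_1\cdots\Pi_nu$ for some choice of the nodes.

Now fix $N$ such that $3nc_0/N\le\sigma^2/16$, and put
\[
 \rho=1/(AN),\qquad \eta=\rho^n\sigma/4 .
\]
As $\eta\le1/N$, a line on which \eqref{defect} holds contains at most two bad segments. So the mean of the $\varepsilon_R$ is at most $n(\eta+2/N)\le3n/N$. Therefore the cubes with $|E_R|>\sigma|R|/4$ have total volume at most $\sigma/4$. Every other cube gives a good pair $(R,P_R)$, and (i) follows.

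Step 2. Write $R^*=R_1\times\dots\times R_n$ and $U_j=[0,1[^j\times R_{j+1}\times\dots\times R_n$. We show by induction on $j$ that for some $\lambda_j\le c(\lambda+\omega)$,
\begin{equation}\label{spread}
 \bigl|\{\,x\in U_j\mid |u-P^*|\le\lambda_j\,\}\bigr|\ge\sigma_j|U_j| .
\end{equation}
For $j=0$ this is the assumption. Suppose it holds for $j-1$, and let $E$ be the corresponding set. The lines in direction $j$ which meet $U_{j-1}$ are the same as those which meet $U_j$, and their cross-section has measure at least $\rho^{n-1}$. A proportion at least $\sigma_{j-1}/2$ of them meet $E$ in a set of length at least $\sigma_{j-1}|R_j|/2\ge\sigma\rho/2$. Since $\eta\rho^{1-n}\le\sigma/4$, a proportion at least $\sigma_{j-1}/4$ have this property and also satisfy \eqref{defect}.

Consider such a line. As $|J|\le\sigma\rho/4$, one of the at most two components of $[0,1[\,\setminus J$, say $V$, meets $E$ in a set of length at least $\sigma\rho/8$. On $V$ the function $u$ is within $\omega$ of a polynomial $T$ in $x_j$ of degree less than $l_j$. Thus $|T-P^*|\le\lambda_{j-1}+\omega$ on $V\cap E$. By \eqref{remez} in one variable, $|u-P^*|\le c(\lambda_{j-1}+\omega)=:\lambda_j$ on all of $V$. Finally $|V|\ge\frac14$, because $V$ meets $[\frac14,\frac34]$ and has $0$ or $1$ as an endpoint. This proves \eqref{spread}.

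Step 3. The set in \eqref{spread} for $j=n$ has measure at least $\sigma$. By Step~1 it fills a proportion at least $3\sigma/4$ of some cube $R$ with $|E_R|\le\sigma|R|/4$. So $|P_R-P^*|\le\lambda_n+c_0\omega$ on a set of measure at least $\sigma N^{-n}/2$, and \eqref{remez} gives (ii).
\end{proof}

\subsection{A pointwise estimate}

A \emph{scale} is a sequence $\delta_k=(\delta_{k,1},\dots,\delta_{k,n})$, $k\ge0$, such that
\begin{equation}\label{scale}
 \delta_{0,j}=b^{-a_j},\qquad \frac{\delta_{k,j}}{\delta_{k+1,j}}\in\{b^{a_j},b^{2a_j}\},\qquad
 \lim_{k\to\infty}\delta_k^{-\beta}\sum_j\delta_{k,j}^{l_j}=0 .
\end{equation}
Here $\delta_k^{-\beta}=\prod_j\delta_{k,j}^{-\beta_j}$. The \emph{standard scale} is $\delta_{k,j}=r_k^{a_j}$ with $r_k=b^{-k-1}$.

The \emph{cells} of generation $k$ are the boxes $\prod_j[m_j\delta_{k,j},(m_j+1)\delta_{k,j}[$ with $m\in\mathbb Z^n$. Their triples are
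\[
 Q_{k,m}=\prod_j\bigl[(m_j-1)\delta_{k,j},(m_j+2)\delta_{k,j}\bigr[ ,
\]
and $Q_k(x)$ denotes the triple of the cell containing $x$. Fix a residue class in $(\mathbb Z/3\mathbb Z)^n$, and let $\cd_k$ consist of the $Q_{k,m}$ with $m$ in this class. Then $\cd_k$ is a partition of $\rn$. It is refined by $\cd_{k+1}$, because the ratios in \eqref{scale} are congruent to $1$ modulo $3$. In this way the triples form $3^n$ \emph{lattices} $(\cd_k)_{k\ge0}$.

Let $\eta$ be as in Lemma~\ref{step-lem}, and fix $g\in\mathbb N$ with $4^{-g}\le\eta$. Given $Q\in\cd_k$ and a direction $j$, write $Q=Q'\times I$, where $I$ is the $j$th side. The $j$th sides of the boxes of $\cd_{k+g}$ in $Q$ form a partition $\cj(Q)$ of $I$ into at most $A^g$ intervals, each of length at most $\eta|I|$. Put
\[
 \Delta(x')=\min_{J\in\cj(Q)}\int_{I\setminus J}|\partial_j^{l_j}u|\,dx_j,\qquad x'\in Q',
\]
and let $\omega_j(Q)$ be the least $\omega\ge0$ for which $|\{\Delta>\omega\}|\le\eta|Q'|$. By minimality,
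\begin{equation}\label{quantile}
 \bigl|\{\,x'\in Q'\mid\Delta(x')\ge\omega_j(Q)\,\}\bigr|\ge\eta|Q'| .
\end{equation}

\begin{prop}\label{point-prop}
For any scale and any $x\in\rn$ one has, with $w_{k,j}=\delta_k^{-\beta}\delta_{k,j}^{l_j-1}$,
\[
 |D^\beta u(x)|\le c\int_{Q_0(x)}|u|\,dy+c\sum_{j=1}^n\sum_{k=0}^\infty w_{k,j}\,\omega_j(Q_k(x)).
\]
\end{prop}

\begin{proof}
Write $Q_k=Q_k(x)$, and map $Q_k$ onto $U$ by a translation and dilations of the coordinates. Then $u$ becomes a function with defect at most
\[
 \Omega_k=\sum_j(3\delta_{k,j})^{l_j-1}\omega_j(Q_k),
\]
and $Q_{k+1}$ becomes a box in $[\frac14,\frac34]^n$ with sides at least $1/A$.

Fix $K$, and choose a good pair $(R_K,P_K)$ for $Q_K$. Apply Lemma~\ref{step-lem}(ii) successively for $k=K-1,\dots,0$, with $(R^*,P^*)=(R_{k+1},P_{k+1})$ and $\lambda=c_0\Omega_{k+1}$. This gives good pairs $(R_k,P_k)$ for $Q_k$ with
\[
 \sup_{Q_k}|P_k-P_{k+1}|\le c(\Omega_k+\Omega_{k+1}).
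\]
By Chebyshev's inequality, $|P_0|\le c_0\Omega_0+c\int_{Q_0}|u|$ on a quarter of $R_0$. By \eqref{remez} the same bound holds on $Q_0$, up to a constant. Every $P\in\cp$ satisfies $|D^\beta P(x)|\le c\,\delta_k^{-\beta}\sup_{Q_k}|P|$, and $\delta_k^{-\beta}$ is non-decreasing. Summing, we get
\[
 |D^\beta P_K(x)|\le c\int_{Q_0}|u|\,dy+c\sum_{k=0}^K\delta_k^{-\beta}\Omega_k .
\]

It remains to let $K\to\infty$. Let $T\in\cp$ consist of those terms of the Taylor series of $u$ at $x$ which have degree less than $l_j$ in $y_j-x_j$ for all $j$. Then $D^\beta T(x)=D^\beta u(x)$, because $a\beta<s$. Both $\sup_{Q_K}|u-T|$ and $\Omega_K$ are $O(\sum_j\delta_{K,j}^{l_j})$. By \eqref{remez}, so is $\sup_{Q_K}|P_K-T|$. Hence $D^\beta P_K(x)\to D^\beta u(x)$ by \eqref{scale}.
\end{proof}

Since $Q_0(x)\subset B(x,1)$, integration with respect to $\mu$ yields
\begin{equation}\label{integrated}
 \int|D^\beta u|\,d\mu\le c\int|u(y)|\,\mu(B(y,1))\,dy
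 +c\sum_{\cd}\sum_{j=1}^n\sum_{k=0}^\infty\sum_{Q\in\cd_k}w_{k,j}\,\mu(Q)\,\omega_j(Q),
\end{equation}
where $\cd$ runs over the $3^n$ lattices.

\subsection{Summation over the generations}

Fix a lattice and a direction $j$, and put $\theta(Q)=\mu(Q)/|Q'|$. By \eqref{quantile},
\begin{equation}\label{trivial}
 \mu(Q)\,\omega_j(Q)\le\eta^{-1}\theta(Q)\int_Q|\partial_j^{l_j}u|\,dy .
\end{equation}
Summation of \eqref{trivial} gives the next inequality with a sum in place of the supremum. The replacement of the sum by the supremum is the decisive point.

\begin{prop}\label{sum-prop}
Let $w_0\ge w_1\ge\dots>0$, and let $Q^k(y)$ be the box of $\cd_k$ containing $y$. Then
\[
 \sum_{k=0}^\infty\sum_{Q\in\cd_k}w_k\,\mu(Q)\,\omega_j(Q)\le c\int|\partial_j^{l_j}u(y)|\,\sup_k w_k\theta(Q^k(y))\,dy .
\]
\end{prop}

\begin{proof}
Step 1. The projections $R'$ of the boxes $R\in\cd_i$ form nested partitions of $\rl$. For an interval $J$, put
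\[
 Z_i(J,x')=\frac{\mu(R'\times J)}{|R'|},\qquad\text{where }x'\in R',\ R\in\cd_i .
\]
This is additive in $J$ and a non-negative martingale in $i$. So for $R\in\cd_i$ and $\lambda>0$ the maximal inequality reads
\begin{equation}\label{doob}
 \bigl|\{\,x'\in R'\mid\sup_{i'\ge i}Z_{i'}(J,x')>\lambda\,\}\bigr|\le\mu(R'\times J)/\lambda .
\end{equation}
For $Q=Q'\times I\in\cd_k$ and $x'\in Q'$, define
\[
 Z^*(Q,x')=\sup_{i\ge k}Z_i(I,x')\ge\theta(Q).
\]

Step 2. Put $L=4/\eta$ and $\varepsilon=\eta/(8LA^g)$. Let $Q\in\cd_k$ have $\theta=\theta(Q)>0$. Remove from $Q'$ the points at which
\begin{itemize}
\item[($\alpha$)] $Z^*(Q,x')>L\theta$, or
\item[($\beta$)] $Z_i(J,x')\le\varepsilon L\theta$ and $Z_{i'}(J,x')>\theta/2$ for some $J\in\cj(Q)$ and $k\le i\le i'$.
\end{itemize}
By \eqref{doob}, the first set has measure at most $|Q'|/L$. For the second, fix $J$ and apply \eqref{doob} on the maximal $R'\subset Q'$ on which the first inequality in ($\beta$) holds. This gives measure at most $2\varepsilon L|Q'|$ for each $J$. So the remaining set $G(Q)$ satisfies $|Q'\setminus G(Q)|\le\eta|Q'|/2$.

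For $x'\in G(Q)$ there is \emph{at most one} $J\in\cj(Q)$ with
\begin{equation}\label{heavy}
 \sup_{i\ge k}Z_i(J,x')>(1-\varepsilon)Z^*(Q,x').
\end{equation}
Indeed, suppose that $J_1\ne J_2$ exceed this level at indices $i_1\le i_2$, respectively. Then
\[
 Z_{i_1}(J_2,x')\le Z^*(Q,x')-Z_{i_1}(J_1,x')<\varepsilon Z^*(Q,x')\le\varepsilon L\theta,
\]
while $Z_{i_2}(J_2,x')>\theta/2$. Such points were removed in ($\beta$).

Let $J(x')$ be the interval satisfying \eqref{heavy}, or the first one in $\cj(Q)$ if there is none. Put
\[
 S(Q)=\{\,x\in Q\mid x'\in G(Q),\ x_j\notin J(x')\,\},
\]
and $S(Q)=\emptyset$ if $\mu(Q)=0$. By \eqref{quantile}, $\Delta\ge\omega_j(Q)$ on a subset of $G(Q)$ of measure at least $\eta|Q'|/2$. Therefore
\begin{equation}\label{improved}
 \mu(Q)\,\omega_j(Q)\le2\eta^{-1}\theta(Q)\int_{S(Q)}|\partial_j^{l_j}u|\,dy .
\end{equation}

Step 3. Fix $y$, write $Q^k=Q^k(y)$, and suppose that $K=\{\,k\mid y\in S(Q^k)\,\}$ is not empty. Let $k_0=\min K$. The sequence $z_k=w_kZ^*(Q^k,y')$ is non-increasing, and $z_{k_0}\le Lw_{k_0}\theta(Q^{k_0})$ by ($\alpha$). If $k\in K$, then the $j$th side of $Q^{k+g}$ does not satisfy \eqref{heavy}, so $z_{k+g}\le(1-\varepsilon)z_k$. Hence
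\[
 \sum_{k\in K}w_k\theta(Q^k)\le\sum_{k\in K}z_k\le\frac1\varepsilon\sum_{k\ge k_0}(z_k-z_{k+g})
 \le\frac{gL}\varepsilon\,w_{k_0}\theta(Q^{k_0}).
\]
The proposition follows when \eqref{improved} is multiplied by $w_k$ and summed.
\end{proof}

\begin{rem}
Poincar\'e inequalities with a small exceptional set, proved by means of lines which avoid the singularities, go back at least to A.~Chambolle, S.~Conti and G.~Francfort \cite{CCF}. Step~1 of Lemma~\ref{step-lem} is a variant of that idea. The arrangement of the triples in $3^n$ lattices is taken from A.~K.~Lerner and F.~Nazarov \cite{LN}.
\end{rem}

\section{Remaining proofs}\label{proof-sect}

\subsection{The assertions in Section~\ref{gen-sect}}

\subsubsection{Proof of Theorem~\ref{pos-thm}}
Use \eqref{integrated} with the standard scale. Then $w_{k,j}=r_k^{\kappa-a_j}$, which is non-increasing in $k$ because $\kappa\ge a_j$. So Proposition~\ref{sum-prop} applies in every direction. If $y\in Q\in\cd_k$, then $Q\subset B(y,3r_k)$ and $3r_k\le1$, whence
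\[
 w_{k,j}\,\theta(Q)=3^{1-n}r_k^{-d}\mu(Q)\le c\,M_\kappa\mu(y).
\]
Since also $\mu(B(y,1))\le M_\kappa\mu(y)$, we obtain \eqref{weighted}. The other statements follow from this and \eqref{bump}. \qed

\subsubsection{Proof of Theorem~\ref{onto-thm}}
Suppose that no such $\vartheta$ exists, and let $\varepsilon>0$. Then there are $r_*\in\,]0,1]$ and a compact set $E$ of diameter at most $r_*$, with $\mu(E)>0$, such that $\mu(B(x,r))\le\varepsilon r^d$ for $x\in E$ and $r\le r_*$. The restriction $\mu_E$ of $\mu$ to $E$ has $\|\mu_E\|_d\le2^d\varepsilon$. By Theorem~\ref{pos-thm}, any $u$ with $\gamma_\mu u=\chi_E$ satisfies $\norm{\chi_E}{L_1(\mu)}\le c\varepsilon\norm u\W$. As $\varepsilon$ is arbitrary, the open mapping theorem shows that $\gamma_\mu$ is not onto.

Conversely, let $\Theta>\vartheta$ almost everywhere. It suffices to show that the adjoint of $\gamma_\mu$ is bounded below. Let $f\in L_\infty(\mu)$ have norm $1$. After multiplication by a unimodular constant, $\operatorname{Re}f\ge\frac12$ and $\Theta>\vartheta$ on a compact set $K$ with $\mu(K)>0$. Let $V\supset K$ be open. Each $x\in K$ has a radius $r\le\frac16$ with $B(x,2r)\subset V$ and $\mu(B(x,r))\ge\vartheta r^d$. By compactness and Vitali's covering lemma, finitely many of the balls $B(x_i,2r_i)$ are disjoint and such that the $B(x_i,6r_i)$ cover $K$. Thus
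\[
 \Sigma:=\sum_ir_i^d\ge6^{-d}\mu(K)/\|\mu\|_d ,
\]
a bound independent of $V$. A sum of functions as in \eqref{bump} gives a $u$ supported in $V$, with $0\le u\le1$, $u=1$ on each $B(x_i,r_i)$, and $\norm u\W\le c\Sigma$. If $\mu(V\setminus K)$ is small enough, then
\[
 \operatorname{Re}\int fu\,d\mu\ge\tfrac12\int u\,d\mu-\tfrac32\mu(V\setminus K)\ge\tfrac14\vartheta\Sigma .
\]
So $\gamma_\mu^*f$ has norm at least $\vartheta/(4c)$. \qed

\subsubsection{Proof of Theorem~\ref{fine-thm}}
The following lemma is stated for general gauges, as it will be used again. The selection of cells in its proof is the one of M.~S.~Melnikov; cf.\ J.~Orobitg and J.~Verdera \cite{OV}. Let $Mf(x)$ be the supremum of the means of $|f|$ over $B(x,r)$ for $r\le1/b$.

\begin{lem}\label{max-lem}
Let $h$ be a gauge, and suppose that \eqref{trace} holds with one constant for all measures satisfying \eqref{growth}. Then for $u\in\W$ and $\lambda>0$,
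\begin{equation}\label{weak}
 \ch^\varphi_1\bigl(\{M(D^\beta u)>\lambda\}\bigr)\le c\lambda^{-1}\norm u\W ,
\end{equation}
and $\ch^\varphi$-almost every point is a Lebesgue point of $D^\beta u$.
\end{lem}

\begin{proof}
Put $f=D^\beta u$. We use the cells of the standard scale, and write $\varphi(R)=\varphi(r_k)$ if $R$ has generation $k$. Enumerate the maximal cells on which the mean of $|f|$ exceeds $\lambda$. Go through them in order, and keep a cell if its addition preserves the condition
\[
 \sum_{R_i\text{ kept},\ R_i\subset R}\varphi(R_i)\le2\varphi(R)\qquad\text{for all cells }R .
\]
A discarded cell lies in a cell $R$ for which the sum exceeds $\varphi(R)$. The maximal such $R$ are disjoint. So all the enumerated cells are covered by a family $\mathcal C$ of cells with $\sum_{\mathcal C}\varphi(R)\le2\sum_{\text{kept}}\varphi(R_i)$.

Let $\mu$ spread the mass $\varphi(R_i)$ uniformly over each kept cell. Since $r^{-|a|}\varphi(r)$ is non-increasing, $\mu(R)\le2\varphi(R)$ for all cells. So a fixed multiple of $\mu$ satisfies \eqref{growth}, and
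\[
 \lambda\sum_{\text{kept}}\varphi(R_i)\le\int|f|\,d\mu\le c\norm u\W .
\]
If $r_{k+1}<r\le r_k$, then $B(x,r)\subset Q_k(x)$, and the two volumes are comparable. Hence $Mf(x)>c\lambda$ implies that $|f|$ has mean greater than $\lambda$ on one of the $3^n$ cells of some $Q_k(x)$. Then $x$ lies in the triple of a cell of $\mathcal C$. This gives \eqref{weak}.

Choose $u_i\in C_0^\infty$ with $\norm{u-u_i}\W\le4^{-i}$, and put $f_i=D^\beta u_i$. By \eqref{weak}, outside a set of content zero we have $M(f-f_i)(x)\le2^{-i}$ for all large $i$. At such a point $|f_i(x)-f_{i+1}(x)|\le2^{1-i}$ eventually, so $f_i(x)$ has a limit $z$. As $r\to0$, the upper limit of the means of $|f-z|$ over $B(x,r)$ is at most $2^{-i}+|f_i(x)-z|$ for all large $i$. So it is zero.
\end{proof}

By Theorem~\ref{pos-thm} the lemma applies with $h\equiv1$, which proves (i). For $\beta=0$, \eqref{weak} gives the lower bound in (ii), because $K\subset\{Mu>\frac12\}$. For the upper bound, let the balls $B(x_i,r_i)$ cover $K$. Finitely many of the doubled balls cover $K$, and a sum of non-negative functions as in \eqref{bump} is admissible and has norm at most $c\sum r_i^{|a|-s}$. \qed

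\subsection{The assertions in Section~\ref{rem-sect}}

\subsubsection{Proof of Theorem~\ref{neg-thm}}
Write $x=(x',t)$ and $m=l_n$. We make $\partial_t^mu$ a Riesz product on $\rl$ times a Cantor set, so that its norm does not grow with the number of factors. The measure will be placed in the gaps. (Riesz products were used for Ornstein's non-inequality by K.~Kazaniecki and M.~Wojciechowski \cite{KW}.)

Step 1. Let $\alpha=1-\kappa/a_n\in\,]0,1[$, and choose $\vartheta>0$ with $q:=(m+1)\vartheta^\alpha<1$. Let $E\subset[0,1]$ be the Cantor set obtained by repeatedly keeping $m+1$ equally spaced, disjoint closed subintervals of relative length $\vartheta$. Let $\ci_i$ be the family of intervals of generation $i$, and let $\nu$ be the measure on $E$ with $\nu(I)=(m+1)^{-i}$ for $I\in\ci_i$. Let $S_I$ be the increasing affine map of $[0,1]$ onto $I$.

Choose a real function $H\not\equiv0$ on $E$, constant on each interval of $\ci_1$, with $|H|\le1$ and $\int t^iH\,d\nu=0$ for $0\le i<m$. This is possible, as there are $m$ equations for $m+1$ unknowns. The function
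\[
 \Phi(t)=\int_{y\le t}\frac{(t-y)^{m-1}}{(m-1)!}\,H(y)\,d\nu(y)
\]
is of class $C^{m-1}$, is supported in $[0,1]$, and satisfies $\Phi^{(m)}=H\nu$. The first interval of $\ci_1$ on which $H\ne0$ is not the last one. On the open gap $J$ following it, $\Phi^{(m-1)}$ is a non-zero constant. Since $\beta_n<m$,
\[
 c_1:=\tfrac12\int_J|\Phi^{(\beta_n)}|\,dt>0,\qquad c_2:=2^{|\beta|}\sup|\Phi^{(\beta_n)}|<\infty .
\]
Fix $G\in\mathbb N$ with $\vartheta^{-G/a_n}\ge6$ and $c_2q^G/(1-q^G)\le c_1/2$. For $k\ge1$ put $r_k=\vartheta^{Gk/a_n}$ and $h_k=h(r_k)$. The intervals of $\ci_{Gk}$ have length $r_k^{a_n}$.

Step 2. The sets $\Gamma_k=\bigcup_{I\in\ci_{Gk}}S_I(J)$ are disjoint. Define
\[
 d\mu=\sum_{k\ge1}h_kr_k^{-\kappa}\chi_{\Gamma_k}(t)\,dx'dt .
\]
Consider a ball of radius $r\le1$. The terms with $r_k\ge r$ have density at most $h(r)r^{-\kappa}$, so together they contribute at most $2^n\varphi(r)$. For the other terms let $\vartheta^{i+1}<r^{a_n}\le\vartheta^i$. Then $Gk>i$, and the $t$-side of the ball meets at most four intervals of $\ci_i$. Their contribution is therefore at most
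\[
 2^{n+1}r^{|a|-a_n}h(r)\sum_{Gk>i}(m+1)^{Gk-i}\vartheta^{Gk\alpha}
 \le c\,r^{|a|-a_n}h(r)\,\vartheta^{i\alpha}\le c\,\varphi(r).
\]
So a positive multiple of $\mu$ satisfies \eqref{growth}.

Step 3. By assumption $(h_k)\notin\ell_{1/(1-\tau)}$. By duality there are $\varepsilon_k\ge0$ with
\[
 \sum\varepsilon_k<\infty,\qquad\sum h_k\varepsilon_k^\tau=\infty .
\]
Replacing $\varepsilon_k$ by $\sum_i2^{-|k-i|}\varepsilon_i$, we may assume $\varepsilon_{k+1}\ge\varepsilon_k/2>0$. Put
\[
 \lambda_k=\varepsilon_k^{1/s}/r_k,\qquad\lambda_0=\lambda_1/3,\qquad\xi_k=(\lambda_k^{a_1},\dots,\lambda_k^{a_{n-1}}).
\]
Then $\lambda_k\ge3\lambda_{k-1}$ for $k\ge1$. Let $F_0(x')\ge0$ be a Schwartz function with integral $1$ and spectrum in $\{\,\zeta\mid|\zeta_j|\le\lambda_0^{a_j}\,\}$. For $t\in E\cap I$ with $I\in\ci_{Gk}$, define inductively
\[
 F_k(x',t)=F_{k-1}(x',t)\bigl(1+H(S_I^{-1}t)\cos(\xi_k\cdot x')\bigr)\ge0 .
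\]
The spectrum of $F_{k-1}(\cdot,t)$ lies in $\{\,\zeta\mid|\zeta_j|\le\frac12\lambda_k^{a_j}\,\}$. Hence $\int F_k\,dx'=1$ for all $k$ and $t$.

For $I\in\ci_{Gk}$, the function $f_I(x')=F_{k-1}(x',t)\cos(\xi_k\cdot x')$ does not depend on $t\in E\cap I$. For every multi-index $\gamma$ it satisfies
\begin{equation}\label{bern}
 \tfrac12\lambda_k^{a'\gamma}\le\norm{D^\gamma f_I}{L_1(\rl)}\le2^{|\gamma|}\lambda_k^{a'\gamma}.
\end{equation}
The upper bound is Bernstein's inequality. The lower bound follows from $\int f_Ie^{-i\xi_k\cdot x'}dx'=\frac12$. Now put
\[
 v_k(x',t)=\sum_{I\in\ci_{Gk}}\nu(I)\,|I|^{m-1}f_I(x')\,\Phi(S_I^{-1}t),\qquad u_K=v_1+\dots+v_K .
\]
Then $\partial_t^mv_k=(F_k-F_{k-1})\,dx'd\nu$, so $\partial_t^mu_K$ is a measure of total variation at most $2$. Since $|I|^m=r_k^s$, \eqref{bern} gives
\[
 \norm{v_k}{L_1}\le cr_k^s,\qquad\norm{\partial_j^{l_j}v_k}{L_1}\le c(\lambda_kr_k)^s=c\varepsilon_k\quad\text{for }j<n .
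\]
Thus the mollifications of the $u_K$ with respect to $t$ are Schwartz functions forming a bounded set in $\W$. Their derivatives $D^\beta$ converge pointwise to the continuous function $D^\beta u_K$. If $\mu$ were a trace measure, Fatou's lemma would give $\sup_K\int|D^\beta u_K|\,d\mu<\infty$.

Step 4. We show that this supremum is infinite. On $\rl\times\Gamma_k$ the $v_i$ with $i>k$ vanish. By \eqref{bern} and $s-a\beta=\kappa$,
\[
 \int_{\rl\times\Gamma_k}|D^\beta v_k|\,d\mu\ge c_1h_kr_k^{-\kappa}\lambda_k^{a'\beta'}r_k^{s-a_n\beta_n}=c_1h_k\varepsilon_k^\tau .
\]
For $i<k$ and every $t$, \eqref{bern} gives $\int|D^\beta v_i|\,dx'\le c_2\varepsilon_i^\tau(m+1)^{-Gi}r_i^{\kappa-a_n}=c_2\varepsilon_i^\tau q^{-Gi}$. Moreover $r_k^{-\kappa}|\Gamma_k|\le q^{Gk}$ and $h_k\le h_i$. Therefore
\[
 \int_{\rl\times\Gamma_k}|D^\beta v_i|\,d\mu\le c_2\,q^{G(k-i)}h_i\varepsilon_i^\tau .
\]
Summing over $k\le K$, we obtain from the choice of $G$ that
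\[
 \int|D^\beta u_K|\,d\mu\ge\frac{c_1}2\sum_{k=1}^Kh_k\varepsilon_k^\tau ,
\]
and the right-hand side tends to infinity. \qed

\subsubsection{Proof of Theorem~\ref{dini-thm}}
If $a_n>\kappa$, then $\beta_n=0$ and $1/(1-\tau)=s/\kappa$. So \eqref{dini} is necessary by Theorem~\ref{neg-thm}.

Assume \eqref{dini}. We use the smallness of $h$ to stretch the boxes in the directions with $a_j\le\kappa$. Put $r_k=b^{-2k-1}$ and $L_0=1$. Let $L_{k+1}=bL_k$ if $h(r_{k+1})\le(bL_k)^{-\kappa}$, and $L_{k+1}=L_k$ otherwise. Then
\begin{equation}\label{Lk}
 h(r_k)\le L_k^{-\kappa},\qquad\sum_kL_k^{-s}<\infty .
\end{equation}
The first inequality follows by induction. In the series, the indices at which $L_k$ has just increased give a geometric series. At the other indices $k\ge1$ we have $L_k^{-s}\le b^sh(r_k)^{s/\kappa}$, and \eqref{dini} applies.

Define
\[
 \delta_{k,j}=(L_kr_k)^{a_j}\quad\text{if }a_j\le\kappa,\qquad\delta_{k,j}=r_k^{a_j}\quad\text{if }a_j>\kappa .
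\]
By the assumption on $\beta$ we have $\delta_k^{-\beta}=(L_kr_k)^{\kappa-s}$. As $L_kr_k$ decreases by a factor $b$ or $b^2$ in each step, \eqref{scale} holds. Let $\mu$ satisfy \eqref{growth}. Every $Q\in\cd_k$ is a disjoint union of boxes with sides $r_k^{a_j}$, so
\[
 \mu(Q)\le h(r_k)r_k^{-\kappa}|Q|\le(L_kr_k)^{-\kappa}|Q|,
 \qquad\text{hence}\qquad
 w_{k,j}\,\theta(Q)\le3(L_kr_k)^{-s}\delta_{k,j}^{l_j}.
\]
If $a_j\le\kappa$, the last bound equals $3$, and $w_{k,j}=(L_kr_k)^{\kappa-a_j}$ is non-increasing. So Proposition~\ref{sum-prop} applies. If $a_j>\kappa$, the bound equals $3L_k^{-s}$, and we use \eqref{trivial} and \eqref{Lk}. In both cases the $j$th term of \eqref{integrated} is at most $c\norm{\partial_j^{l_j}u}{L_1}$, with $c$ independent of $\mu$. This proves \eqref{trace}. The statement on Lebesgue points follows from Lemma~\ref{max-lem}. \qed

\subsubsection{Proof of Theorem~\ref{heat-thm}}
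By Theorem~\ref{dini-thm}, (i) and (iii) are equivalent and imply (ii). We assume that \eqref{dini2} fails, and disprove (ii). In Steps 1--3 we take $n=2$, with coordinates $(x,t)$.

Step 1. Let $\theta_k$ be the power of $2$ with $\theta_k\le h(2^{-k})/h(1)<2\theta_k$. Then $\theta_0=1$, $\theta_k/\theta_{k-1}\in\{1,\frac12\}$ and $\sum\theta_k^2=\infty$. An index $k\ge1$ is said to be of type C if $\theta_k=\theta_{k-1}/2$. The series still diverges when these indices are omitted. So the other indices can be divided into consecutive finite blocks $K_0,K_1,\dots$, with a single index between neighbouring blocks, such that
\[
 2^i\le\sum_{k\in K_i}\theta_k^2\le2^{i+1}.
\]
The indices in the blocks are of type A, and the separating ones are of type B.

Let $\Lambda(x)=(1-|x|)_+$. We construct families $\ci_k$ of half-open intervals of length $4^{-k}$, and for $I\in\ci_k$ functions $\Lambda_I(x)=m_k\Lambda((x-z_I)/e_k)$. We start with $I=[0,1[$ and $\Lambda_I=\Lambda$. For $I\in\ci_{k-1}$ we write $\Lambda_I$ as a sum, according to the type of $k$:
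\begin{itemize}
\item[A:] of four terms with $m_k=m_{k-1}/2$, $e_k=e_{k-1}/2$ and centres $z_I-e_k$, $z_I$, $z_I$, $z_I+e_k$;
\item[B:] of two equal terms, so that $m_k=m_{k-1}/2$, $e_k=e_{k-1}$;
\item[C:] of four equal terms, so that $m_k=m_{k-1}/4$, $e_k=e_{k-1}$.
\end{itemize}
Case A is the identity $2\Lambda(x)=\Lambda(2x+1)+2\Lambda(2x)+\Lambda(2x-1)$. The terms are assigned, in this order, to the first two or four quarters of $I$. These quarters are the children of $I$, and all the children form $\ci_k$.

Clearly $\sum_{I\in\ci_k}\Lambda_I=\Lambda$, so $\ci_k$ has $1/(m_ke_k)$ elements. If $i(k)$ is the number of indices of type B up to $k$, then
\[
 m_k=2^{-k}\theta_k,\qquad e_k=2^{i(k)-k}/\theta_k,\qquad p_k:=m_k/e_k=2^{-i(k)}\theta_k^2 .
\]
The slopes $p_k$ do not increase, and they are at least halved at each index of type B or C. Since $i(k)=i$ on $K_i$, we get
\begin{equation}\label{sums}
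 \sum_{\mathrm A}p_k=\infty,\qquad\sum_{\mathrm B,\,\mathrm C}p_k\le1,\qquad
 \sum_k(2^ke_k)^{-2}=\sum_k2^{-i(k)}p_k<\infty .
\end{equation}

Step 2. Choose a random chain $I_0\supset I_1\supset\cdots$ by picking each time one of the children with equal probabilities. The intervals shrink to a point $T$, whose distribution has no atoms. The supports of the $\Lambda_{I_k}$ shrink to a point $X$. Given $I_k=I$, the variable $X$ has the density $\Lambda_I/(m_ke_k)$. Indeed, this function is the conditional mean of the probability densities $\Lambda_{I_i}/(m_ie_i)$ for every $i\ge k$, and these converge weakly to the Dirac measure at $X$.

Let $\mu$ be the distribution of $(X,T)$. Then $\mu(V\times I)=\int_V\Lambda_I\,dx$ for $I\in\ci_k$ and Borel sets $V$. If $2^{-k-1}<r\le2^{-k}$, the $t$-side of a ball of radius $r$ meets at most three intervals of $\ci_k$. So the ball has measure at most $6rm_k\le c\,r^2h(r)$.

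Step 3. Define
\[
 u_K(x,t)=\chi_{[0,1[}(t)\sum_{I\in\ci_K,\ \sup I\le t}\Lambda_I(x),\qquad v_k=u_k-u_{k-1}.
\]
Then $u_0=0$ and $0\le u_K\le\Lambda$, and $\partial_tu_K$ has total variation at most $2$. The function $v_k$ vanishes unless $t$ lies in some $I\in\ci_{k-1}$. In that case it is the sum of the at most three $\Lambda_{I'}$ for which $I'$ is a child of $I$ to the left of $t$. As $\Lambda_{I'}''$ has total variation $4p_k$, the total variation of $\partial_x^2v_k$ is at most
\[
 (m_ke_k)^{-1}\cdot4^{1-k}\cdot4p_k=16(2^ke_k)^{-2}.
\]
By \eqref{sums}, the mollifications of the $u_K$ form a bounded set in $\W$.

The variable $Y_k=\partial_xv_k(X,T)$ satisfies $|Y_k|\le3p_k$. To find its mean, let $I'$ and $I''$ be children of the same interval, with $I'$ to the left of $I''$. Then $(m_ke_k)^{-1}\int\Lambda_{I'}'\Lambda_{I''}\,dx$ equals $-p_k/2$ if $z_{I''}-z_{I'}=e_k$, and vanishes if this difference is $0$ or $2e_k$. In case A there are four pairs of the first kind, and each $I''$ has conditional probability $\frac14$. Hence $Y_k$ has mean $-p_k/2$ in case A, and mean $0$ in the other cases.

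Let $S_K$ be the sum of the $p_k$ over the indices $k\le K$ of type A. By \eqref{sums}, $S_K\to\infty$, and for large $K$,
\[
 \int|\partial_xu_K|\,d\mu\ge S_K/2,\qquad|\partial_xu_K|\le3(S_K+1)\le4S_K .
\]
Consequently $|\partial_xu_K|\ge S_K/4$ on a set of $\mu$-measure at least $\frac1{16}$. Now $\partial_xu_K$ is locally constant outside finitely many lines parallel to the axes, and these are $\mu$-null. So sufficiently fine mollifications $\tilde u_K\in C_0^\infty$ satisfy, for large $K$,
\begin{equation}\label{unbounded}
 \norm{\tilde u_K}\W\le c,\qquad\mu\bigl(\{|\partial_1\tilde u_K|>S_K/5\}\bigr)\ge\tfrac1{17}.
\end{equation}

Step 4. If $n>2$, multiply $\tilde u_K$ by a fixed test function of $x_2,\dots,x_{n-1}$ which equals $1$ on the unit cube, and take the product of $\mu$ with Lebesgue measure on that cube. Then \eqref{unbounded} remains true, and $\mu(B(x,r))\le c\varphi(r)$. In particular $\mu$ vanishes on all $\ch^\varphi$-null sets.

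Suppose that (ii) holds. Let $T_iu(x)$ be the mean of $\partial_1u$ over $B(x,1/i)$. The $T_i$ are continuous linear maps from $\W$ to the space $L_0(\mu)$ with convergence in measure, and $T_iu$ converges for every $u$. By the Banach--Steinhaus theorem \cite[Th.~2.8]{Ru}, a pointwise limit of continuous linear maps from a Banach space to a topological vector space is continuous. So the limit operator maps bounded sets to sets which are bounded in measure. It maps $\tilde u_K$ to $\partial_1\tilde u_K$, and this contradicts \eqref{unbounded}. \qed

\appendix
\section{Notation and standard facts}

Functions are complex-valued. The letter $\mu$ denotes a positive Radon measure, and $|E|$ is Lebesgue measure. Boxes have sides parallel to the axes. Constants $c$ may change from line to line. They depend on $l$ and $\beta$ and, where a gauge is involved, on $h$. The sign $\sim$ means inequalities in both directions with such constants. We write $r^{-a}x=(r^{-a_1}x_1,\dots,r^{-a_n}x_n)$.

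Since $a_j\ge1$, the expression $\max_j|x_j-y_j|^{1/a_j}$ is a metric, and the $B(x,r)$ are its closed balls. Diameters refer to this metric. For $\varphi$ as in \eqref{growth} and $0<\delta\le1$, let
\[
 \ch^\varphi_\delta(E)=\inf\Bigl\{\,\sum_i\varphi(r_i)\Bigm|E\subset\bigcup_iB(x_i,r_i),\ 0<r_i\le\delta\,\Bigr\},
 \qquad\ch^\varphi=\lim_{\delta\to0}\ch^\varphi_\delta .
\]
For $\varphi(r)=r^d$ the superscript is $d$. As $\varphi$ is positive and non-decreasing, $\ch^\varphi_1$ and $\ch^\varphi$ have the same null sets. A point $x$ is a Lebesgue point of $f$ if, for some number $z$, the mean of $|f-z|$ over $B(x,r)$ tends to $0$ with $r$.

We use two classical facts about $\W$, for which see \cite{BIN}: $C_0^\infty(\rn)$ is dense, and $D^\beta\colon\W\to L_1$ is bounded when $a\beta<s$. Bernstein's inequality states that $\norm{\partial_jf}{L_1}\le\lambda\norm f{L_1}$ if the spectrum of $f$ lies in $\{\,\zeta\mid|\zeta_j|\le\lambda\,\}$.

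Finally, for polynomials $P$ of bounded degree, in any fixed number $m$ of variables,
\begin{equation}\label{remez}
 \sup_{[0,1]^m}|P|\le c_\sigma\sup_E|P|\qquad\text{if }E\subset[0,1]^m,\ |E|\ge\sigma>0 .
\end{equation}
This is a qualitative form of the Remez inequality. If it failed, compactness would give a non-zero polynomial vanishing on a set of measure at least $\sigma$.

\end{document}
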